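\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The 1-Planar Slope Number of Geometric 1-Planar Graphs of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Planar graphs of bounded degree are known to have crossing-free straight-line
drawings with a bounded number of slopes. We consider straight-line drawings in
which each edge may be crossed once. We prove that if a graph of maximum degree
$\Delta$ has such a drawing, then it has one with $2^{\cO(\Delta)}$ slopes.
This answers a question of Di Giacomo, Liotta and Montecchiani [J. Graph
Algorithms Appl. 19 (2), pp. 707--741 (2015)]. One crossing per edge is the
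limit: when $k\ge2$ crossings per edge are allowed, a graph of bounded degree
may require linearly many slopes.
\end{abstract}

\section{Introduction}

The \emph{slope number} of a graph, first studied by Wade and Chu~\cite{wc}, is
the least number of distinct slopes of edges in a straight-line drawing of the
graph. It is not bounded by any function of the maximum degree $\Delta$, as
shown by Bar\'at, Matou\v{s}ek and Wood~\cite{bmw} and by Pach and
P\'alv\"olgyi~\cite{pp}.

Planar graphs behave differently. Answering a question of Dujmovi\'c et
al.~\cite{desw}, Keszegh, Pach and P\'alv\"olgyi~\cite{kpp} proved that every
planar graph has a crossing-free straight-line drawing with $2^{\cO(\Delta)}$
slopes. For outerplanar graphs with $\Delta\ge4$, Knauer, Micek and
Walczak~\cite{kmw} showed that $\Delta-1$ slopes are enough.

Our subject is drawings with few crossings per edge. A drawing is
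\emph{$k$-planar} if each edge crosses at most $k$ other edges. For $k\ge1$,
such a drawing cannot always be straightened; the obstructions for $k=1$ were
found by Thomassen~\cite{tho}. A graph is \emph{geometric $k$-planar} if it has
a straight-line $k$-planar drawing, and its \emph{$k$-planar slope number} is
the least number of slopes in such a drawing.

Di Giacomo, Liotta and Montecchiani~\cite{dlm} proved that $\cO(\Delta)$ slopes
suffice for outer 1-planar graphs, that is, graphs having a 1-planar drawing with
all vertices on the outer face. They asked whether the 1-planar slope number of
every geometric 1-planar graph is bounded in terms of $\Delta$. Kindermann,
Montecchiani, Schlipf and Schulz~\cite{kmss} showed that no such bound holds if
the embedding is prescribed: there are 2-regular graphs on $n$ vertices with a
1-planar embedding whose straight-line realizations need $\Omega(n)$ slopes.
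These graphs are cycles, so they do not decide the original question. The later
upper bounds that we know of allow the edges to bend. Four slopes and one bend
per edge suffice for 3-connected cubic 1-planar graphs~\cite{kmss}, and Bekos et
al.~\cite{bkknpt} have recently drawn all 2-connected 1-planar graphs with
$\Delta$ slopes and two bends per edge.

Our main result is that the answer to the question is positive.

\begin{theorem}\label{thm-main}
For every $\Delta\ge1$ there is a set $S$ of $2^{\cO(\Delta)}$ slopes such that
every geometric 1-planar graph of maximum degree at most $\Delta$ has a
straight-line 1-planar drawing with all slopes in $S$.
\end{theorem}

The proof starts from any straight-line 1-planar drawing and never creates a new
crossing pair, so it recovers the bound of~\cite{kpp} for planar graphs. It does
change the embedding, which is unavoidable by~\cite{kmss}. The set $S$ consists
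of the slopes of the integer vectors of length $2^{\cO(\Delta)}$. Hence all
angles in our drawings, both at vertices and at crossings, are at least
$2^{-\cO(\Delta)}$.

Our second result shows that Theorem~\ref{thm-main} does not extend to any larger
number of crossings per edge.

\begin{theorem}\label{thm-two}
For every $k\ge2$ there are arbitrarily large geometric 2-planar graphs of
maximum degree $\cO(k^2)$ whose $k$-planar slope number is $\Omega(n/k^2)$, where
$n$ is the number of vertices.
\end{theorem}

Thus the $k$-planar slope number is bounded by a function of the maximum degree
exactly when $k\le1$.

The proof of Theorem~\ref{thm-main} uses several known techniques. Surrounding
crossings by 4-cycles and decomposing along the resulting parallel edges is a
standard approach to 1-planar graphs~\cite{abk,bdlmm,bra}; see also~\cite{hn} for
changes of embedding that make such a graph drawable with straight lines. Circle
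packings were used to control angles by Malitz and Papakostas~\cite{mp}, and
rounding to grids of varying mesh is due to Keszegh et al.~\cite{kpp}. To insert
a subgraph into a possibly thin triangle, we put a small copy of its drawing close
to one side, as Jel\'{\i}nek et al.~\cite{jjkltv} do for planar partial 3-trees.
The main difficulty is that 3-connected parts of the graph may be nested to any
depth, and each may have a crossing that forces it into a narrow arch. We have to
prevent the angles from deteriorating with the depth.

\section{Preliminaries}

Graphs are finite and simple, unless they are called multigraphs. In a
\emph{straight-line drawing}, vertices are distinct points, edges are segments,
and no edge contains a vertex other than its ends. The length of an edge $e$ is
$|e|$. A straight-line drawing has \emph{clearance} $\gamma$ if
\[
\dist(x,e)\ge\gamma|e|
\]
for every edge $e$ and every vertex $x$ not incident with $e$.

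When a degree bound $D$ is fixed, we write $\alpha\asymp\beta$ if both
$\alpha/\beta$ and $\beta/\alpha$ are at most $2^{\cO(D)}$. All constants hidden
in the $\cO$-notation are absolute. A triangle is \emph{fat} if all its angles
are at least $2^{-\cO(D)}$. Equivalently, all its sides and altitudes are
$\asymp L$, where $L$ is its diameter. If a point inside a fat triangle has
distance $\asymp L$ from the boundary, then joining it to the corners gives three
fat triangles of diameter $\asymp L$. This applies in particular to the incenter.

We need the primal-dual circle packing theorem.

\begin{theorem}[Brightwell and Scheinerman~\cite{bs}]\label{thm-bs}
The vertices and the faces of a 3-connected plane graph can be represented by
closed discs on the sphere so that the following holds. Call the discs of a vertex
and of an incident face \emph{neighbors}.
\begin{enumerate}
\item Neighbors have orthogonal boundaries. Any other two discs have disjoint
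interiors.
\item For every edge, the discs of its two ends touch at a point, and the discs
of its two faces touch at the same point.
\item The neighbors of a disc divide its boundary into arcs, whose cyclic order
is the one given by the embedding.
\end{enumerate}
\end{theorem}

\section{Geometric 1-planar graphs}

This section contains the proof of Theorem~\ref{thm-main}. We first describe a
recursively defined class of graphs to which the problem can be reduced.

A \emph{piece} is a 3-connected plane graph whose outer face is a triangle $uvw$
and whose inner faces are triangles or quadrilaterals, together with a
distinguished outer edge $uv$. This edge is the \emph{base}, its ends are the
\emph{poles}, and all other vertices are \emph{free}. The inner face incident
with the base is the \emph{bottom face}, and the other inner faces are
\emph{ordinary}. By 3-connectivity, the bottom face meets the outer face only in
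the base. So every other edge lies on an ordinary face. Also, an ordinary face
contains at most one pole.

\begin{definition}
An \emph{assembly over $uv$} is a finite graph obtained as follows. Take the edge
$uv$ and $m\ge0$ pieces that have base $uv$ and are otherwise disjoint. Over every
edge $xy\ne uv$ of these pieces, attach an assembly over $xy$ that shares only $x$,
$y$ and the edge $xy$ with the rest of the graph. Finally, add both diagonals of
every quadrilateral face of the $m$ pieces.
\end{definition}

For $m=0$ the assembly is a single edge. Nothing is ever attached over a
diagonal. Each vertex other than $u$ and $v$ is a free vertex of exactly one of
the pieces used in the recursion.

Theorem~\ref{thm-main} follows from three propositions.

\begin{proposition}\label{pro-assembly}
Every connected geometric 1-planar graph of maximum degree $\Delta\ge1$ is a
subgraph of an assembly of maximum degree at most $13\Delta$.
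\end{proposition}

\begin{proposition}\label{pro-clear}
Every assembly of maximum degree at most $D$ has a straight-line drawing with
clearance $2^{-\cO(D)}$ in which two edges cross only if they are the diagonals
of a face of a piece. In particular, the drawing is 1-planar.
\end{proposition}

\begin{proposition}\label{pro-round}
Suppose that a graph without isolated vertices has a straight-line drawing with
clearance $\gamma\in(0,1]$. Then it has a straight-line drawing with the same
crossing pairs in which each edge is parallel to a nonzero integer vector of length
at most $32/\gamma^3$.
\end{proposition}

Indeed, apply the propositions in turn to each nontrivial component of the graph,
and erase the added vertices and edges. The resulting set of admissible slopes
depends only on $\Delta$, so the components can be placed side by side.

\subsection{Proof of Proposition~\ref{pro-assembly}}

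Fix a straight-line 1-planar drawing of a connected graph $G$. We turn it into a
plane multigraph $H$ in three steps, and then we decompose $H$ into pieces.

In the first step, consider a crossing $z$, and let $x_1,\dots,x_4$ be the ends
of the two crossing edges in cyclic order. For each $i$ modulo 4, draw a new
curved edge $x_ix_{i+1}$ close to the path $x_izx_{i+1}$, inside the convex angle
at $z$. We do this even if $x_i$ and $x_{i+1}$ are already adjacent. Then delete
the two crossing edges. The four new edges enclose a face, which we call a
\emph{kite}. After all crossings are treated, we have a connected loopless plane
multigraph $H$ of maximum degree at most $2\Delta$. It has two properties.
\begin{itemize}
\item[(K1)] The ends of every edge of $G$ are adjacent in $H$ or opposite in a
kite. The diagonals of the kites are pairwise distinct edges of $G$.
\item[(K2)] If $e$ and $e'$ are parallel edges, then the faces incident with them
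from the inside of the closed curve $e\cup e'$ are not both kites.
\end{itemize}
Property (K1) is clear. Property (K2) expresses the absence of Thomassen's
W-configuration~\cite{tho}. To check it, suppose that $e$ and $e'$ join $u$ to
$v$ and belong to the kites of crossings $z$ and $z'$. Then $z\ne z'$, and
$uzvz'$ is a simple quadrilateral. The edge $e$ runs on the convex side of $uzv$,
and its kite lies on the side of $e$ that contains $z$. Hence this kite is inside
$e\cup e'$ only if the quadrilateral has a reflex angle at $z$. The same holds for
$z'$. But a simple quadrilateral has at most one reflex angle.

In the second step, we repeat the following operation as long as possible. If two
opposite vertices of a kite are adjacent in $H$, we draw the other diagonal inside
the kite as a new edge of $H$, and the kite ceases to exist. Both properties are
preserved, since the new edge is incident with no kite. At the end, the maximum
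degree is at most $3\Delta$ and we also have
\begin{itemize}
\item[(K3)] Opposite vertices of a kite are not adjacent in $H$.
\end{itemize}

In the third step, we triangulate every face that is not a kite. Let
$x_1,\dots,x_\ell$ be its boundary walk, where $\ell\ge2$. Draw a cycle of
\emph{new} vertices $y_1,\dots,y_{2\ell}$ in the face, along its boundary. Join
$x_i$ to $y_{2i-1}$, $y_{2i}$ and $y_{2i+1}$, with indices modulo $2\ell$.
Triangulate the remaining face of length $2\ell$ by a zigzag path. The old
vertices now have degree at most $12\Delta$. Each new vertex has degree between 3
and 6 and is incident with no parallel edges. Every triangular face has a new
vertex, and the outer face is a triangle $u_0v_0w_0$ of new vertices. Finally, add
a second edge $u_0v_0$ so that the two edges $u_0v_0$ enclose the rest of $H$.
Properties (K1)--(K3) still hold.

If two vertices are joined by $m+1\ge2$ edges of $H$, these edges enclose $m$
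bounded regions, which we call \emph{lenses}. The closure of their union is the
\emph{bundle} of the pair. The parallel edges of any other pair have a common end
outside the first pair, and therefore they all lie in one region determined by the
first pair. It follows that either two bundles have disjoint interiors, or one of
them lies in the closure of a lens of the other.

Let $\Lambda$ be a lens of a pair $u,v$. One of its two boundary edges, say $e$, is
incident from the inside with a triangular face $uvw$ such that $w$ has at least
three neighbors and no parallel edges. For the outermost lens we take $w=w_0$. For
any other lens a triangle exists by (K2), and $w$ is new because $u$ and $v$ are
old. Take the part of $H$ in the closure of $\Lambda$. Among the bundles of other
pairs in this part, replace each maximal one by a single edge. Then delete $e$. We
get a simple plane graph $P_\Lambda$ with outer face $uvw$. It has at least four
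vertices, because all edges at $w$ survive. Its faces correspond to distinct faces
of $H$ with the same cyclic sequences of vertices, so they are triangles and kites.

If two faces of $P_\Lambda$ share two vertices, then by (K1) and (K3) these
vertices are consecutive on both faces. As $P_\Lambda$ is simple and is not a
triangle, any two faces meet in the empty set, a vertex or an edge. A plane graph
whose faces are bounded by cycles that meet in this way is 3-connected. So
$P_\Lambda$ is a piece with base $uv$.

Whenever an edge $xy$ of $P_\Lambda$ replaced a bundle, attach over $xy$ the pieces
of the lenses of that bundle. Starting from the outermost lens, this defines an
assembly over $u_0v_0$. Its edges are the adjacent pairs of $H$ and the diagonals of
the kites. By (K1), it contains $G$ and has maximum degree at most
$12\Delta+\Delta$.\qed

\subsection{Proof of Proposition~\ref{pro-clear}}

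We first outline the construction. The free vertices of a piece are placed in a
rectangle, and the two poles are far to its left and right. The exact position of
the poles hardly affects the angles at the free vertices. So we can fit a piece
into a very thin triangle by shrinking its rectangle, without flattening it. Only
the angles at the poles become smaller. Each time this happens to a vertex, the loss
is exponential in the number of its edges that are used up. The total loss at a
vertex is therefore $2^{\cO(D)}$, however deep the recursion is.

From now on $D$ is fixed. We regard each piece as embedded so that $u,v,w$ appear
counterclockwise on its outer face. The properties of a single piece that we need
are collected in the following lemma.

\begin{lemma}[Piece Drawing Lemma]\label{lem-piece}
There is an absolute constant $c\in(0,1)$ and a number $\eta\in(0,1]$ depending
only on $D$, with $\eta\ge2^{-\cO(D)}$, for which the following holds. Let $P$ be
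a piece of maximum degree at most $D$, with base $uv$ and outer face $uvw$. The free
vertices of $P$ can be placed in an axis-parallel rectangle $R$ of height $h$ and
width $W$, where $W\le2h$ and $W\asymp h$, with these properties.
\begin{enumerate}
\item The vertex $w$ is the midpoint of the top side of $R$. The free vertices of the
bottom face lie on the bottom side. If there are two of them, then the neighbor of
$u$ lies at distance $W/2$ to the left of the neighbor of $v$.
\item For every free vertex $x$ there is a number $r_x$ such that all edges from $x$
to free vertices have length $\asymp r_x$. If $x$ is adjacent to a pole, then
$r_x\asymp h$.
\item Place $u$ to the left of $R$ and $v$ to the right of $R$, so that every segment
from a pole to a point of $R$ has gradient in $[-\eta,\eta]$. For a pole $p$, let
$X_p$ be its horizontal distance from the center of $R$. Then any three vertices of
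an ordinary face form a triangle whose orientation agrees with the embedding. The
angles of this triangle at free vertices are at least $2\eta$, and its angle at a
pole $p$ is at least $c^{\deg_P(p)}h/X_p$.
\end{enumerate}
\end{lemma}

We postpone the proof of the lemma and first derive the proposition.

\begin{proof}[Proof of Proposition~\ref{pro-clear} from Lemma~\ref{lem-piece}]
A \emph{slot} for an edge $uv$ is a triangle $uvo$ together with a number
$a\in(0,\eta]$, its \emph{allowance}, such that the angle at $u$ is at least $a$ and
the angle at $v$ is at least $\eta$. We call $u$ the \emph{narrow end} of the slot. We
draw each assembly inside a slot for the edge over which it is attached. For the whole
graph we use an equilateral triangle with allowance $\eta$.

\medskip\noindent\emph{Filling a slot.}
Let $P_1,\dots,P_m$ be the pieces with base $uv$. If $m=0$, there is nothing to do.
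Otherwise, choose coordinates with $u=(0,0)$, $v=(L,0)$ and $o$ in the upper
half-plane. Define the point $t=(X,Y)$ by
\[
Y=aX=\eta(L-X).
\]
The triangle $uvt$ lies in the slot and has diameter $L$. Moreover, $X\ge L/2$ and
$Y\le\min(X,L-X)$. Put
\[
h=\frac{Y}{10(m+1)}.
\]
For each $j$, apply Lemma~\ref{lem-piece} to $P_j$, scale its rectangle $R_j$ to
height $h$, and move its center to $(X,10jh)$. The abscissae of all points of $R_j$
are within $h$ of $X$, so $R_j$ lies inside $uvt$. Hence part 3 of the lemma applies,
and
\begin{equation}\label{eq-poles}
\frac{h}{X_u}\ge\frac{a}{20m},\qquad \frac{h}{X_v}\ge\frac{\eta}{20m}.
\end{equation}

By part 3, every ordinary face of $P_j$ is a strictly convex polygon with the correct
orientation. By part 1, the same is true of the bottom face, which is a triangle or a
trapezoid. Draw both diagonals of every quadrilateral. The resulting triangles,
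including the triangular inner faces, are called \emph{cells}. All cells are correctly
oriented, and the outer cycle is drawn as a triangle $uvw_j$. By the usual winding
number argument, the cells tile this triangle.

Let $uvz_j$ be the cell of $P_j$ incident with the base. The point $z_j$ is either a
vertex on the bottom side of $R_j$ or the crossing of the diagonals of the trapezoid.
In the second case, its abscissa is between those of the two upper corners of the
trapezoid. As the parallel sides have lengths $L$ and at most $h$, it lies below $R_j$
by at most $Yh/L\le h$. In both cases, the abscissa of $z_j$ is within $h$ of $X$, and
its ordinate is at least $(10j-2)h$. The lines $uz_j$ and $vz_j$ have gradients in
$[-1,1]$. Therefore, for $j\ge2$, the point
\[
w_{j-1}=\bigl(X,(10j-\tfrac{19}{2})h\bigr)
\]
lies inside the cell $uvz_j$, at distance at least $h$ from its boundary. Similarly,
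$w_m$ lies inside $uvt$, and thus inside the slot, at distance at least $h$ from the
boundary.

So the pieces are nested and do not cross each other. The slot is triangulated by the
cells, except for the cells $uvz_j$ with $j\ge2$, together with the \emph{fillers}
\[
uw_{j-1}z_j,\quad vw_{j-1}z_j\quad(2\le j\le m),\qquad uw_mo,\quad vw_mo.
\]

Next we create the new slots. Split each cell of an ordinary face into three triangles
by joining its incenter to its corners. For every edge $e\ne uv$ of $P_j$, choose one of
these triangles that has $e$ as a side. Different edges get different triangles. The
angle of a cell at an end of $e$ is an angle of a triangle spanned by three vertices of
the face, and the splitting halves it. At most one end of $e$ is a pole. By part 3 of
the lemma and by \eqref{eq-poles}, the chosen triangle is a slot for $e$ with allowance
\begin{equation}\label{eq-allow}
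a'=\begin{cases}
a\,c^{\deg_{P_j}(u)}/(40m)&\text{if $u$ is an end of $e$,}\\
\eta\,c^{\deg_{P_j}(v)}/(40m)&\text{if $v$ is an end of $e$,}\\
\eta&\text{otherwise.}
\end{cases}
\end{equation}
In the first two cases the pole is the narrow end, and in the third case we choose it
arbitrarily. We fill these slots recursively.

No point is ever added to the boundary of a slot. So the result is a triangulation $T$
of the initial triangle. Every edge of a piece is an edge of $T$, and every diagonal is
the union of two edges of $T$. We have obtained a straight-line drawing of the assembly
with only the permitted crossings. It remains to estimate its clearance.

\medskip\noindent\emph{All allowances are at least $2^{-\cO(D)}$.}
Consider a slot with narrow end $x$. By \eqref{eq-allow}, its allowance has the form
\[
\eta\prod_{i=1}^{s}\frac{c^{\deg_{Q_i}(x)}}{40m_i},
\]
where $s\ge0$, the pieces $Q_1,\dots,Q_s$ have $x$ as a pole and have distinct bases,
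and $m_i$ is the number of pieces with the same base as $Q_i$. A piece $Q$ with pole $x$
has $\deg_Q(x)-1\ge2$ free vertices joined to $x$ by its edges, and no vertex is free in
two pieces. Hence $s\le\sum m_i\le D$ and $\sum\deg_{Q_i}(x)\le2D$. As $m_i\le2^{m_i}$,
the allowance is at least $\eta\,c^{2D}80^{-D}$. In particular, $h\asymp L$ whenever a
slot is filled. Every edge from a pole to a free vertex then has length $\asymp L$, since
this length is between $h$ and $L$.

\medskip\noindent\emph{All triangles of $T$ are fat.}
Any three vertices of an ordinary face span a fat triangle, by part 3 of the lemma,
\eqref{eq-poles} and the bound on allowances. Any three vertices of a bottom face span a
triangle of area $\asymp L^2$ and diameter at most $L$, because $W\asymp h\asymp L$. This
triangle is fat as well. Every angle of a cell is an angle of one of these triangles or, at
a crossing, the sum of two such angles. So all cells are fat. Consequently, the triangles
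obtained by splitting cells at their incenters are fat, and hence all slots are fat.
Finally, a filler is obtained from a cell or a slot of diameter $\asymp L$ by inserting a
point at distance at least $h$ from its boundary. So it is fat and has diameter $\asymp L$.
These estimates do not depend on the depth of the recursion.

\medskip\noindent\emph{All triangles at a vertex have comparable size.}
Let $x$ be a vertex of the assembly. Call an edge at $x$ \emph{initial} if it belongs to the
piece in which $x$ is free. If there is no such piece, the only initial edge is the base of
the whole assembly. By part 2 of the lemma and the relation $h\asymp L$, there is a number
$\ell_x$ such that all initial edges have length $\asymp\ell_x$.

Any other edge of a piece incident with $x$ is the last term of a sequence
$e_0,e_1,\dots,e_s$ of distinct edges at $x$, where $e_0$ is initial and $e_i$ belongs to a
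piece with base $e_{i-1}$. We have $s\le D$ and $|e_1|\asymp|e_0|$. For $i\ge2$, the vertex
$x$ is the narrow end of the slot for $e_{i-1}$. In the notation of that slot,
$L\ge|e_i|\ge X-h\ge L/4$, where $L=|e_{i-1}|$. Therefore
$4^{-D}|e_1|\le|e_s|\le|e_1|$, and $|e_s|\asymp\ell_x$.

Each cell at $x$ has an edge of a piece at $x$ as one of its sides. If $x$ is a corner of a
filler, then $x$ is incident with an edge of a piece of length $\asymp L$. It follows that
every triangle of $T$ at $x$ has diameter $\asymp\ell_x$. Likewise, every triangle of $T$ at
a crossing is a cell of the corresponding quadrilateral, or one of the three parts of such a
cell, or a filler sharing a side with such a cell. The four cells are fat and consecutive ones
share a side. So the diameters of all these triangles, and the lengths of the sides and
diagonals of the quadrilateral, agree up to a factor $2^{\cO(D)}$.

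\medskip\noindent\emph{The clearance.}
Let $e$ be an edge of the assembly. We have shown that every triangle of $T$ with a corner on
$e$ has all its altitudes $\asymp|e|$. Let $\varphi$ be the function that equals 1 at the
vertices of $T$ on $e$, equals 0 at the other vertices of $T$, and is affine on each triangle.
On each triangle, it is a constant, a barycentric coordinate, or 1 minus a barycentric
coordinate. So its gradient has norm at most $2^{\cO(D)}/|e|$ everywhere. Its domain is convex,
it equals 1 on $e$, and it vanishes at every vertex $x$ not incident with $e$. Hence
$\dist(x,e)\ge2^{-\cO(D)}|e|$.
\end{proof}

We now prepare the proof of the Piece Drawing Lemma. Fix a piece $P$ and represent it by discs
as in Theorem~\ref{thm-bs}. Project the sphere stereographically from the point at which the
discs of $u$ and $v$ touch. Write $C_x$ for the image of the disc of a vertex or face $x$. Four
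of the images are half-planes, and their boundaries enclose a rectangle $R$. We may assume that
$C_u$ is on its left, $C_v$ is on its right, the half-plane of the outer face is above it, and
that of the bottom face is below it. All other images are bounded discs. We treat a half-plane as
a disc of infinite radius. We write $r(A)$ for the radius of a disc $A$, and $\deg A$ for the
number of its neighbors. Let $h$ and $W$ be the height and the width of $R$.

We need a ring lemma for this configuration. For primal-dual packings such a lemma was proved by
Hutchcroft and Nachmias~\cite{hun}. We use their idea that a narrow gap between two large discs
must contain many discs. We give a full proof, because we need explicit bounds that remain valid
for half-planes. Put $\lambda_d=100\cdot7^d$.

\begin{lemma}\label{lem-gap}
Let $B$ and $C$ be distinct neighbors of a disc $A$, not both half-planes. Let
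$p\in\partial A\cap\partial C$ be a point of the plane that is not in $B$. Then
\[
\min(r(B),r(C))\le\lambda_{\deg C}\,\dist(p,B).
\]
\end{lemma}

\begin{proof}
Scale so that $\min(r(B),r(C))=1$. We begin with a local estimate. Suppose that $K$ is a neighbor
of $C$ but not of $B$, and that a point $s\in\partial K\cap\partial C$ has distance
$\delta\le1/100$ from $B$. We claim that $r(K)\le3\delta$.

Choose unit discs $B'\subseteq B$ and $C'\subseteq C$ with $\dist(s,B')=\delta$ and
$s\in\partial C'$. Take coordinates in which $s$ is the origin, $C'$ has center $(0,-1)$, and $K$
lies in the right half-plane. The center $(\xi,\zeta)$ of $B'$ satisfies
\[
\xi^2+\zeta^2=(1+\delta)^2,\qquad \xi^2+(\zeta+1)^2\ge4.
\]
Hence $\zeta\ge0.98$ and $|\xi|\le1/2$. For every finite $r$ with $0<r\le r(K)$, the disc with
center $(r,0)$ and radius $r$ lies in $K$, so it does not overlap $B'$. Thus
\[
(r+1)^2\le(\xi-r)^2+\zeta^2\le(1+\delta)^2+r+r^2.
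\]
This gives $r\le2\delta+\delta^2\le3\delta$, as claimed.

Now assume for contradiction that $\dist(p,B)<1/\lambda_{\deg C}$. Walk along $\partial C$ from
$p$, away from $A$, through the arcs cut out by the neighbors of $C$. Stop at the first point $p'$
at which the next arc belongs to a neighbor $A'$ of $B$. It may happen that $p'=p$ or that $A'=A$.
By the claim, each arc that we pass belongs to a bounded disc and increases our upper bound on the
distance from $B$ by a factor of at most 7. So the traversed closed arc $I$ is bounded, and all its
points are within distance $1/100$ of $B$.

Let $q$ be the point of $\partial C$ nearest to $B$. Let $q^*$ be the opposite point of
$\partial C$, which is at infinity if $C$ is a half-plane. All circles orthogonal to both
$\partial B$ and $\partial C$ pass through the two limiting points of this pair. These points lie on
the common axis of $B$ and $C$, one in each disc, and they coincide if the discs touch. The segment
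between them contains $q$. Hence both $A$ and $A'$ contain $q$.

If $A'=A$, then $I$ and the arc of $A$ cover $\partial C$. If $A'\ne A$, then $A$ and $A'$ touch at
$q$. The circle $\partial B$ is orthogonal to both of them, so it passes through $q$, and therefore
$q\ne p$. In this case, $\partial C$ consists of the arc of $A$ from $q$ to $p$, the arc $I$, and the
arc of $A'$ from $p'$ to $q$. The arc of a neighbor is at most a semicircle, or at most a ray if $C$
is a half-plane. Such an arc cannot both contain $q$ and have $q^*$ in its interior. So $q^*\in I$ in
both cases. This is impossible, because $q^*$ is at infinity or at distance at least 2 from $B$.
\end{proof}

\begin{lemma}\label{lem-ring}
The discs have the following properties.
\begin{enumerate}
\item If $A$ and $K$ are bounded neighbors, then $r(A)\asymp r(K)$.
\item Let $p$ be a pole of degree $d$ in $P$, and let $f$ be an ordinary face incident with $p$. Then
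$2^{-\cO(d)}h\le r(C_f)\le h/2$. Moreover, if $px$ is an edge of $f$, then $C_x$ cuts from
$\partial C_f$ an arc of angle at least $2^{-\cO(d)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, let $r(A)=1$, and let $d'$ be the largest degree of a neighbor of $A$. A
\emph{run} is a union of the arcs of one or more consecutive neighbors on $\partial A$. Consider a run
of length $\sigma$ that omits at least two neighbors, and let $B$ and $C$ be the two neighbors flanking
it. They are not both half-planes, since two parallel lines cannot both pass through the center of $A$.
Apply Lemma~\ref{lem-gap} to the end of the run that lies on $\partial C$. We find that one of $B$ and
$C$ has radius at most $\lambda_{d'}\sigma$. A neighbor of radius $r$ cuts out an arc of length
$2\arctan r\le2r$. So we can extend the run by one neighbor while multiplying its length by at most
$3\lambda_{d'}$.

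Start with the arc of $K$ and repeat this until only one neighbor is omitted. The run then has length
at least $\pi$. Hence
\[
2r(K)\ge\pi(3\lambda_{d'})^{-\deg A}.
\]
One of the numbers $d'$ and $\deg A$ is at most 4, and the other is at most $D$. Thus
$r(K)\ge2^{-\cO(D)}r(A)$, and the reverse inequality follows by symmetry.

For the last statement of the second part, use the same argument with $A=C_f$. Start with the arc of
$C_x$, and always take $C=C_p$ as one of the flanking discs. As $r(C_p)=\infty$, it is the other
flanking disc that has radius at most $\lambda_d\sigma$. After at most two steps the run is a
semicircle. So the initial arc has angle at least $\pi(3\lambda_d)^{-2}$.

Finally, take $A=C_p$. The discs of the ordinary faces at $p$ divide a vertical side of $R$ into $d-2$
segments, which are their diameters. A run of these segments that has length $\sigma<h$ is flanked by
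two discs of faces, not both half-planes. By Lemma~\ref{lem-gap}, one of them has radius at most
$\lambda_4\sigma$, and we add its diameter to the run. Starting from $C_f$, we cover the whole side in
fewer than $d$ steps. Hence $2r(C_f)\ge(3\lambda_4)^{-d}h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-piece}]
Place each free vertex $x$ at the center of $C_x$, and put $r_x=r(C_x)$. The disc $C_x$ is either
orthogonal to a given one of the four half-planes or does not overlap it. So its center lies in $R$.

The disc $C_w$ has its center on the top side of $R$ and touches both vertical sides. It does not
overlap the bottom half-plane. Thus $w$ is the midpoint of the top side and $W=2r_w\le2h$. The discs of
the free vertices of the bottom face divide the bottom side into their diameters. This proves part 1.

Every edge other than the base lies on an ordinary face $f$, whose disc is bounded. If the edge joins
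free vertices $x$ and $y$, then its length is $r_x+r_y$, and $r_x\asymp r(C_f)\asymp r_y$ by
Lemma~\ref{lem-ring}. If it joins $x$ to a pole, the same lemma gives $r_x\asymp r(C_f)\asymp h$. This
proves part 2, and also shows that $W\asymp h$.

For part 3, let $f$ be an ordinary face and let $\rho=r(C_f)$. Each edge of $f$ between free vertices is
tangent to $C_f$, at the point where the discs of its ends touch. Since $f$ has at most four vertices,
any three of them can be listed as consecutive vertices $x,y,z$. Suppose that all three are free. Then
the triangle $xyz$ is correctly oriented, $|xy|\asymp|yz|\asymp\rho$, and the angle at $y$ is
$2\arctan(\rho/r_y)$. This angle differs from both 0 and $\pi$ by at least $2^{-\cO(D)}$. So the triangle
is fat, and all its angles are at least $2\eta$ if $\eta$ is small enough.

It remains to treat triangles containing a pole, say $u$. Let $d=\deg_P(u)$. The disc $C_f$ has its
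center on the left side of $R$. Let $x_1$ and $x_2$ be the upper and the lower neighbor of $u$ on $f$.
Their discs touch the left side at the highest and the lowest point of $C_f$, so $x_1$ is higher than
$x_2$ by $2\rho$. Suppose that $f$ has a fourth vertex $x_3$, and let $\alpha$ be the angle of the arc
that $C_{x_1}$ cuts from $\partial C_f$. The edge $x_1x_3$ touches $C_f$ at a point lower than $x_1$ by
$\rho(1-\cos\alpha)$, and $x_3$ is lower still. Symmetrically, $x_3$ is higher than $x_2$. By
Lemma~\ref{lem-ring}, the free vertices of $f$ therefore descend in their order along $f$, and their
heights differ pairwise by at least $\tau_dh$. Here $\tau_d\in(0,1]$ depends only on $d$, and
$\tau_d\ge2^{-\cO(d)}$.

Let $x$ and $y$ be two of them, with $x$ higher than $y$, and assume that $\eta\le\tau_d/18$. Then $y$
lies below the line $ux$ by a vertical distance of at least $\tau_dh-\eta W\ge\tau_dh/2$. So the triangle
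$uxy$ is correctly oriented, and the distance of $y$ from the line $ux$ is at least $\tau_dh/3$. The same
bound holds for the distance of $x$ from the line $uy$. Since $|xy|\le3h$ and $|uy|\le3X_u$, the angles at
$x$ and $y$ have sines at least $\tau_d/9\ge2\eta$, and the angle at $u$ has sine at least
$\tau_dh/(9X_u)$.

To finish, choose $c$ so that $c^d\le\tau_d/9$ for all $d\ge3$. All the conditions imposed on $\eta$ are
met by a number that depends only on $D$ and is at least $2^{-\cO(D)}$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro-round}}

We adapt the rounding argument of Keszegh et al.~\cite{kpp} to drawings with crossings. For a vertex $x$,
let $\mu(x)$ be the length of a shortest edge at $x$. If $xy$ and $xz$ are distinct edges, then
$|xz|\ge\dist(z,xy)\ge\gamma|xy|$. So every edge at $x$ has length at most $\mu(x)/\gamma$.

Next, we claim that $\dist(x,e)\ge\gamma^2\mu(x)/2$ for every edge $e$ not incident with $x$. This is clear
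if $|e|\ge\gamma\mu(x)/2$. Otherwise, let $e'$ be a shortest edge at $x$. Some end $z$ of $e$ is not an end
of $e'$, and hence
\[
\dist(x,e)\ge\dist(z,e')-|e|\ge\gamma\mu(x)/2.
\]

Let $g(x)$ be the largest number of the form $2^i$, with $i\in\mathbb Z$, that does not exceed
$\gamma^2\mu(x)/8$. Move all vertices simultaneously along straight lines, taking $x$ to a nearest point of
the grid $g(x)\mathbb Z^2$. If $x$ is not incident with $e$, then $x$ moves by at most $\dist(x,e)/4$, and
each point of $e$ moves by at most $\gamma^2|e|/8\le\dist(x,e)/8$. Thus no edge degenerates during the motion,
and no vertex meets an edge not incident with it. Two edges can start or stop crossing only at such an event.
So we end with a straight-line drawing that has the same crossing pairs.

Consider an edge $xy$ with $g(x)\le g(y)$. Both its ends now lie in $g(x)\mathbb Z^2$, and its length is at
most $2\mu(x)/\gamma\le32g(x)/\gamma^3$. This proves Proposition~\ref{pro-round}, and with it
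Theorem~\ref{thm-main}.\qed

\section{Two or more crossings per edge}

We now prove Theorem~\ref{thm-two}. With two crossings per edge, the middle parts of edges can bound a polygon
all of whose corners are crossings. We force a large polygon of this kind to be convex in every drawing. We use
a theorem of Haxell~\cite{hax}: if the vertices of a graph of maximum degree at most $d\ge1$ are partitioned into
classes of size at least $2d$, then some independent set contains a vertex from every class.

Fix $k\ge2$ and $N\ge7$, and put $t=4k(2k+1)$. Let $F$ be the prism formed by two cycles $v_1\dots v_N$ and
$v'_1\dots v'_N$ and the edges $v_iv'_i$. Indices are taken modulo $N$. Replace each edge of $F$ by $t$ internally
disjoint paths of length two, called \emph{strands}, and add the $N$ \emph{chords} $e_i=v_iv_{i+2}$. The resulting
graph $G$ has $n=(3t+2)N$ vertices and maximum degree $3t+2$.

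The graph $G$ is geometric 2-planar. To see this, draw $F$ with two concentric regular polygons, with
$v_1\dots v_N$ as the inner one, and draw the strands very close to the edges of $F$. The only crossings are between
$e_i$ and $e_{i+1}$.

\begin{lemma}\label{lem-frame}
In any straight-line $k$-planar drawing of $G$, one can choose a strand for each edge of $F$ so that the chosen
strands cross neither each other nor any chord.
\end{lemma}

\begin{proof}
A strand crosses at most $2k$ other strands. Divide the strands of each edge of $F$ into $2k+1$ classes of size $4k$.
By Haxell's theorem, we can select one strand from every class so that no two selected strands cross.

Consider an edge $xy$ of $F$. Its $2k+1$ selected strands divide the plane into $2k+1$ cyclically ordered regions. The
graph $F-\{x,y\}$ is connected, so all its vertices lie in one of these regions. Number the selected strands of $xy$ in
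cyclic order, starting and ending at this region, and choose the middle one. No chord joins $x$ to $y$, so every chord
has an end in this region. To cross the middle strand, the chord would first have to cross $k$ other strands, which is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
Take a straight-line $k$-planar drawing of $G$. The strands from Lemma~\ref{lem-frame} form a plane embedding of $F$, and
each chord lies in one of its faces. Since $F$ is 3-connected, these faces are bounded by the two $N$-cycles and the $N$
quadrilaterals of the prism. The only face incident with both $v_i$ and $v_{i+2}$ is the face $\Phi$ bounded by
$v_1\dots v_N$. Thus all chords lie in $\Phi$.

On the sphere, $\Phi$ is a disc. So two chords with four distinct ends cross an odd number of times if and only if their
ends alternate on $\partial\Phi$. Two segments cross at most once, and two edges with a common end do not cross. Hence
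$e_i$ crosses $e_{i-1}$ and $e_{i+1}$, and no other chord. Let $z_i$ be the crossing of $e_i$ and $e_{i+1}$. We have
$z_{i-1}\ne z_i$, because $e_{i-1}$ and $e_{i+1}$ meet only in $v_{i+1}$. The segments $z_{i-1}z_i\subset e_i$ therefore
form a simple polygon $\Pi$ with $N$ corners.

The two remaining parts of each chord connect corners of $\Pi$ to $\partial\Phi$ without meeting $\Pi$ again. The curve
$\partial\Phi$ is connected and disjoint from $\Pi$, so all these parts lie on the same side of $\Pi$. At each corner, they
prolong the two edges of $\Pi$ that meet there. Hence the angle on this side exceeds $\pi$ at every corner. It follows that
this side is the exterior, and that $\Pi$ is strictly convex. At most two edges of such a polygon have the same slope. So the
chords use at least $N/2=n/(6t+4)$ slopes, which is $\Omega(n/k^2)$.
\end{proof}

\section{Conclusion and open problems}

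We have shown that the 1-planar slope number of a geometric 1-planar graph is at most $2^{\cO(\Delta)}$, and that no bound in
terms of $\Delta$ holds for two or more crossings per edge. We do not know whether the exponential growth in
Theorem~\ref{thm-main} is necessary. A polynomial bound would require a replacement for Lemma~\ref{lem-ring}, and also a way to
avoid multiplying the losses in \eqref{eq-allow} when many nested pieces share a pole.

For $k=2$, the graphs of Theorem~\ref{thm-two} have maximum degree 122. It is natural to ask for the smallest degree at which the
2-planar slope number becomes unbounded.

Finally, our construction is free to reorder and flip the parts of the graph attached at a separating pair. For 3-connected graphs
with a prescribed 1-planar embedding, Kindermann et al.~\cite{kmss} proved that $9(\Delta-1)$ slopes may be needed. Our argument does
not decide whether a bound in terms of $\Delta$ holds in that setting.

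\end{document}
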